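\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}
\newtheorem{coro}{Corollary}
\newtheorem*{theor}{Theorem}
\newtheorem*{asum}{Assumption}

\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\TT}{\mathbb T}

\title[Finite orbits of Baumslag-Solitar actions]{Baumslag-Solitar actions with a pseudo-Anosov element preserve its singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass{Primary: 37C85, 37E30; Secondary: 37D20.}
\keywords{Baumslag-Solitar groups, surface homeomorphisms, pseudo-Anosov maps, finite orbits.}

\begin{document}

\begin{abstract}
Let $h$ be a pseudo-Anosov homeomorphism of a closed surface and let $hfh^{-1}=f^n$ with $n\geq 2$. Guelman and Liousse showed that if $f$ is a $C^1$-diffeomorphism and the resulting action of $BS(1,n)$ is faithful, then some singularity of $h$ has a finite orbit.

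We give a short proof. By estimating the diameter of one arc in two ways, we show that a homeomorphism commuting with its conjugates by the powers of $h$ preserves one of the two foliations of $h$, and therefore permutes the singularities. In genus at least two this gives the theorem with no smoothness or faithfulness hypothesis. On the torus, an argument inside a single leaf excludes faithful $C^1$-actions with $h$ Anosov.
\end{abstract}

\maketitle

\section{Introduction and statements}

For $n\geq 2$, the solvable Baumslag-Solitar group is
$$BS(1,n)=\langle a,b \mid aba^{-1}=b^n\rangle .$$
Its actions on the circle were described by Burslem and Wilkinson \cite{BW} in the analytic case, and by Guelman and Liousse \cite{GL1} and Bonatti, Monteverde, Navas and Rivas \cite{BMNR} in class $C^1$.

On surfaces, a first question is whether an action has a finite orbit. For abelian groups there are the fixed point theorems of Bonatti \cite{Bo} and of Franks, Handel and Parwani \cite{FHP}. In contrast, $BS(1,n)$ can act smoothly on $\TT^2$ with all orbits infinite \cite{GL2}.

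\medskip

Throughout, $S$ is a closed connected oriented surface, and an \emph{action} $\langle f,h\rangle$ of $BS(1,n)$ is a pair of homeomorphisms of $S$ with $hfh^{-1}=f^n$. For $k\geq0$ we have
\begin{equation}\label{rel}
h^kfh^{-k}=f^{n^k}\qquad\text{and}\qquad f=(h^{-k}fh^k)^{n^k}.
\end{equation}
In particular, $f$ commutes with $h^{-k}fh^k$.

Alonso, Guelman and Xavier \cite{AGX} proved that the action is not faithful when $h$ is pseudo-Anosov with stretch factor $\lambda>n$. Guelman and Liousse then obtained the following result, valid for every $\lambda$.

\begin{theor}[{\cite[Corollaries 1 and 2]{GL3}}]
Let $\langle f,h\rangle$ be a faithful action of $BS(1,n)$ on $S$, with $f$ a $C^1$-diffeomorphism and $h$ pseudo-Anosov. Then the singular set of $h$ contains a finite orbit of the action. In particular, $S$ is not the torus.
\end{theor}

Their proof starts from a minimal set of fixed points of a power of $f$, provided by \cite{GL2}, and studies the differential of $f$ along this set. Bonatti's estimates for maps close to the identity and Weaver's theorem on pointwise periodic homeomorphisms then lead to a lower bound for $\|Dh\|$, which is played against \cite{AGX}. The proof given here uses none of these results.

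\medskip

\noindent{\bf Definitions.} A pseudo-Anosov homeomorphism $h$ with stretch factor $\lambda>1$ comes with a flat metric on $S$ whose cone points form a finite $h$-invariant set $\Sigma$, the \emph{singular set} (see \cite{FLP,FM}). On $S\setminus\Sigma$ there are natural coordinates $(x,y)$, defined up to sign and translation, in which $h$ has the form
$$(x,y)\mapsto(\pm\lambda x,\pm\lambda^{-1}y)+\text{constant}.$$
The unstable foliation is \emph{horizontal} and the stable one is \emph{vertical}. At a point of $\Sigma$ the angle is $m\pi$ with $m\geq3$, and each foliation has $m$ prongs. By the Gauss-Bonnet formula, either $S$ is the torus and $\Sigma=\emptyset$, or $S$ has genus at least two and $\Sigma\neq\emptyset$.

A homeomorphism $f$ \emph{preserves the vertical foliation} if it maps each vertical segment avoiding $\Sigma\cup f^{-1}(\Sigma)$ onto a vertical segment. The same definition applies to the horizontal foliation.

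\medskip

\noindent{\bf Properties.} We use two classical facts.
\begin{itemize}
\item[(P1)] The map $h$ is topologically mixing: if $U,U'$ are nonempty open sets, then $h^k(U)$ meets $U'$ for all large $k$ \cite[Expos\'es 9 and 10]{FLP}.
\item[(P2)] In the universal cover $\widetilde S$, a straight segment realizes the flat distance between its endpoints. This holds because all cone angles exceed $2\pi$, so that $\widetilde S$ is CAT(0) \cite[Chapters II.1, II.4, II.5]{BH}.
\end{itemize}

\medskip

Our main tool is purely topological.

\begin{theo}\label{Th1}
Let $h$ be a pseudo-Anosov homeomorphism of $S$, and let $f$ be a homeomorphism that commutes with $h^{-k}fh^k$ for every $k\geq1$. Then:

{\bf 1.} $f$ preserves the vertical or the horizontal foliation;

{\bf 2.} $f(\Sigma)=\Sigma$.
\end{theo}

The closest earlier result is the Tits alternative of Hurtado and Xue \cite{HX}: a group of $C^1$-diffeomorphisms of $\TT^2$ with an Anosov element either contains a nonabelian free group or, up to finite index, preserves the stable or the unstable foliation of that element. Item 1 draws the same kind of conclusion from commutation, for homeomorphisms and in any genus. The observation that a map preserving the leaves must respect the singularities appears in \cite{AGX}.

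Differentiability is needed only on the torus.

\begin{theo}\label{Th2}
Let $f,h$ be $C^1$-diffeomorphisms of $\TT^2$ such that $h$ is Anosov and $hfh^{-1}=f^n$ for some $n\geq2$. Then $f$ has finite order.
\end{theo}

In its proof, the comparison of displacements in \S\ref{disp} follows \cite{AGX}. The idea in \S\ref{leaf} of tracking the displacement of $f$ along an orbit of $h$ is borrowed from McCarthy \cite{McC}, and was used in \cite{BMNR,GL3}.

\begin{asum}
As in \cite{GL3}, we follow the conventions of \cite{FM}. When smoothness is at issue, the natural coordinates are $C^1$ charts of $S\setminus\Sigma$; this is what gives the bound $\|Dh^k\|\leq C\lambda^k$ used in \cite{GL3}. A pseudo-Anosov homeomorphism of the torus is then an Anosov diffeomorphism.
\end{asum}

We recover the theorem of Guelman and Liousse in a stronger form.

\begin{coro}\label{cor1}
Let $\langle f,h\rangle$ be an action of $BS(1,n)$ on $S$ with $h$ pseudo-Anosov. Then $\Sigma$ is invariant under the action, so every singularity has a finite orbit contained in $\Sigma$. The set $\Sigma$ is nonempty if $S$ has genus at least two, and this is always the case when the action is faithful and $f$ is a $C^1$-diffeomorphism.
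\end{coro}

\section{Proof of Theorem \ref{Th1}}

A \emph{rectangle} is a closed Euclidean rectangle with horizontal and vertical sides, embedded in $S\setminus\Sigma$. An arc \emph{crosses} a rectangle if some subarc lies in the rectangle and joins its two vertical sides.

For a compact arc $\gamma$ in $S$, let $|\gamma|$ be the flat diameter of a lift of $\gamma$ to $\widetilde S$. Since $S$ is compact, a lift of $f$ is uniformly continuous. Hence $|f(\gamma)|\to0$ as $|\gamma|\to0$. Cutting a geodesic into pieces of a fixed small length, we also find a constant $C$ such that
\begin{equation}\label{size}
|f(\gamma)|\leq C(|\gamma|+1)\qquad\text{for every arc }\gamma .
\end{equation}

\medskip

\noindent{\bf Proof of item 1.} Suppose that $f$ preserves neither foliation.

There is then a short vertical segment $I$ whose image lies in a rectangle and is not vertical. Narrowing this rectangle, we obtain a rectangle $R$ that is crossed by $f(I)$.

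Likewise, there is a short horizontal segment whose image lies in the interior of a rectangle $Q$ and has its endpoints at different heights. Thicken this segment to a thin rectangle $R'$. By continuity, $f(R')\subset Q$, and there is $b>0$ such that the images of two points on opposite vertical sides of $R'$ always differ in height by at least $b$.

\smallskip

\emph{We first check that $h^kf(I)$ crosses $R'$ for all large $k$.}

Fix nonempty open sets $U,U'$ whose closures lie in the interiors of $R,R'$ respectively. For large $k$, (P1) gives $z\in U$ with $h^k(z)\in U'$. Let $\sigma$ be the horizontal segment of $R'$ that passes through $h^k(z)$ and joins the vertical sides. The horizontal segment $h^{-k}(\sigma)$ contains $z$ and has length $O(\lambda^{-k})$, so it lies in $R$ when $k$ is large. Let $T$ be the union of the vertical segments of $R$ through its points, a subrectangle of full height.

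The rectangle $h^k(T)$ consists of vertical segments of length $O(\lambda^{-k})$ through the points of $\sigma$. For large $k$ it is therefore contained in $R'$, with its vertical sides in those of $R'$. Since $f(I)$ crosses $R$, it crosses $T$, and so $h^kf(I)$ crosses $R'$.

\smallskip

\emph{We now estimate in two ways the arc}
$$\gamma_k=h^{-k}fh^kf(I)=fh^{-k}fh^k(I).$$
The equality is the commutation hypothesis.

Consider the first expression. Because $h^kf(I)$ crosses $R'$, the arc $fh^kf(I)$ has a subarc in $Q$ whose endpoints differ in height by at least $b$. So $\gamma_k$ has a subarc in the rectangle $h^{-k}(Q)$ whose endpoints differ in height by at least $b\lambda^k$. Lifting this rectangle and using (P2), we get
$$|\gamma_k|\geq b\lambda^k .$$

Consider the second expression. As $I$ is vertical, $|h^k(I)|\to0$, and thus $|fh^k(I)|\to0$. The map $h^{-k}$ multiplies lengths by at most $\lambda^k$, so \eqref{size} gives
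$$|\gamma_k|\leq C\bigl(\lambda^k\,|fh^k(I)|+1\bigr)=o(\lambda^k).$$
These two estimates contradict each other. \hfill$\square$

\medskip

\noindent{\bf Proof of item 2.} Suppose that $p\in\Sigma$ and $f(p)\notin\Sigma$. The foliation preserved by $f$ has at least three prongs at $p$. Short initial segments of three of them form a tripod, which $f$ maps injectively into a single leaf segment through $f(p)$. This is impossible. Hence $f(\Sigma)\subset\Sigma$, and equality holds because $\Sigma$ is finite. \hfill$\square$

\section{Proof of Theorem \ref{Th2}}

By the theorem of Franks and Manning \cite{Fr,Ma}, an Anosov diffeomorphism of $\TT^2$ is topologically conjugate to a hyperbolic automorphism $A$. We work in the topological coordinates where $h=A$; the smooth structure is used only in \S\ref{leaf}. After replacing $(h,n)$ by $(h^2,n^2)$, we may choose axes in $\RR^2$ so that $A(x,y)=(\lambda x,\lambda^{-1}y)$ with $\lambda>1$. Recall that $\lambda$ is irrational and that both axes are irrational lines for the lattice $\ZZ^2$. So each horizontal or vertical line is dense in $\TT^2$.

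By \eqref{rel} and Theorem \ref{Th1}, $f$ preserves the foliation parallel to one of the two axes. Call this axis $E$.

\subsection{Choice of a lift}

Let $B\in GL(2,\ZZ)$ be induced by $f$, so that $ABA^{-1}=B^n$. A lift of $f$ stays at bounded distance from $B$ and maps $E$ into a parallel line, hence $B(E)=E$. The eigenvalue $\beta$ of $B$ on $E$ satisfies $\beta=\beta^n$, so $\beta=\pm1$. The integer matrix $B-\beta\,Id$ vanishes on an irrational line, so it is zero.

Consequently a lift $F$ of $f^2$ commutes with integer translations, and $AFA^{-1}=F^n+w$ for some $w\in\ZZ^2$. As $n$ is not an eigenvalue of $A$, there are $N\geq1$ and $v\in\ZZ^2$ with $nv-Av=Nw$. The lift $G=F^N+v$ of $f^{2N}$ then satisfies
$$AGA^{-1}=F^{nN}+Nw+Av=G^n .$$
We shall prove that $G=Id$.

\subsection{Displacements}\label{disp}

Write $G(z)=z+(u(z),s(z))$, where $u$ and $s$ are continuous and $\ZZ^2$-periodic. From $G^{n^k}=A^kGA^{-k}$ we get
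\begin{equation}\label{scal}
G^{n^k}(z)-z=\bigl(\lambda^k u(A^{-k}z),\ \lambda^{-k}s(A^{-k}z)\bigr).
\end{equation}
The component of $(u,s)$ transverse to $E$ is constant on each line parallel to $E$. By density it is a constant $t$. Taking $k=1$ in \eqref{scal} gives $nt=\lambda^{\pm1}t$, so $t=0$. Thus $G$ maps each line parallel to $E$ onto itself. It is increasing on each of them, since its displacement is bounded.

\smallskip

\noindent{\bf Case 1: $E$ is vertical.} The orbits of $G$ move monotonically along vertical lines, so \eqref{scal} gives
$$\|G(z)-z\|\leq\|G^{n^k}(z)-z\|\leq\lambda^{-k}\max|s|$$
for all $k$. Hence $G=Id$.

\smallskip

\noindent{\bf Case 2: $E$ is horizontal.} If $u$ never vanished, it would have constant sign and $|u|$ would lie between two positive constants. Then $\|G^{n^k}(z)-z\|$ would be comparable to $n^k$, and also to $\lambda^k$ by \eqref{scal}. This is impossible since $\lambda\neq n$. So $G$ has a fixed point $p$.

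By density, it remains to show that $G$ fixes every point of the horizontal line through $p$.

\subsection{The unstable leaf of a fixed point}\label{leaf}

Suppose that a point $q$ of this line is not fixed. Replacing $G$ by $G^{-1}$ if necessary, we may assume that the forward orbit of $q$ moves monotonically towards $p$. Consider the horizontal segments
$$I_k=A^{-k}[p,q]\qquad\text{and}\qquad J_k=A^{-k}[G^{n^k}(q),q]\subset I_k .$$
With $q_k=A^{-k}q$, we have $J_k=[G(q_k),q_k]$ and $A(J_{k+1})=[G^n(q_k),q_k]$. As $n\geq2$, the segment $A(J_{k+1})$ contains the two adjacent segments $J_k$ and $G(J_k)$.

In the original smooth structure, the horizontal lines are the lifted unstable manifolds of $h$. They are $C^1$ curves tangent to a continuous line field $E^u$. Let $\ell$ denote length along them for a Riemannian metric on $\TT^2$, and put
$$r_k=\frac{\ell(J_k)}{\ell(I_k)}\in(0,1].$$
Since $G$ lifts a $C^1$-diffeomorphism, there is $c>0$ with $\ell(G(J_k))\geq c\,\ell(J_k)$ for all $k$. Therefore
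$$\ell(A(J_{k+1}))\geq(1+c)\,\ell(J_k).$$
Let $\theta_k$ be the ratio of the minimum to the maximum of $\|Dh|_{E^u}\|$ on $I_{k+1}$. This function is positive and continuous on $\TT^2$, and $\ell(I_k)\to0$, so $\theta_k\to1$. Since $A(I_{k+1})=I_k$, we obtain
$$r_{k+1}\geq\theta_k\,\frac{\ell(A(J_{k+1}))}{\ell(I_k)}\geq\theta_k\,(1+c)\,r_k .$$
Hence $r_k\to\infty$, contradicting $r_k\leq1$. So $G=Id$ and $f^{2N}=Id$. \hfill$\square$

\section{Proof of Corollary \ref{cor1}}

By \eqref{rel}, Theorem \ref{Th1} applies and gives $f(\Sigma)=\Sigma$. As $h(\Sigma)=\Sigma$, the finite set $\Sigma$ is invariant under the whole group. It is nonempty unless $S$ is the torus. If $S$ is the torus and $f$ is a $C^1$-diffeomorphism, then $f$ has finite order by Theorem \ref{Th2}, so the action is not faithful. \hfill$\square$

\end{document}
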